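\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{notations}{Notations}

\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}

\title{A short proof of the generalized injectivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

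\begin{document}

\begin{abstract}
We give a short proof that a generic irreducible subquotient of a standard module of a quasi-split $p$-adic group is a subrepresentation. This was conjectured by Casselman and Shahidi, and proved by Dijols for root systems of classical type and by Solleveld in general. Our proof covers all quasi-split groups and uses neither Hecke algebras nor perverse sheaves. Rank one intertwining operators reduce the statement to the non-vanishing of an Euler class on a flag variety, which follows from the representation theory of $\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $F$ be a non-Archimedean local field of characteristic zero and $G$ a connected reductive quasi-split group over $F$. A standard module of $G$ is an induced representation $I_P^G(\tau_\nu)$, where $P=MU$ is a standard parabolic subgroup, $\tau$ is an irreducible tempered representation of $M$, and $\nu$ lies in the open positive chamber $a_M^{*+}$. It has a single irreducible quotient, the Langlands quotient. When $\tau$ is generic, exactly one composition factor of $I_P^G(\tau_\nu)$ is generic. Casselman and Shahidi \cite{CS} made two predictions about this factor:
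\begin{itemize}
\item[(A)] it is the Langlands quotient only when $I_P^G(\tau_\nu)$ is irreducible;
\item[(B)] it is always a subrepresentation.
\end{itemize}
Statement (A), the Standard Module Conjecture, is a theorem of Heiermann, Mui\'c and Opdam \cite{HM,HO}. Statement (B) is the Generalized Injectivity Conjecture. It was proved in \cite{CS} for cuspidal $\tau$, and Hanzer \cite{Ha} took up the case of classical groups. Dijols \cite{Di} proved it for all groups whose root system has components of type $A$, $B$, $C$ or $D$, and in some further cases, through a combinatorial study of residual points. Solleveld \cite[Theorem D(b)]{So} then proved it for every $G$. He passes from a Bernstein block to an affine Hecke algebra, then to a graded Hecke algebra, and finally to equivariant perverse sheaves.

The purpose of this paper is to prove (B) directly.

\subsection{}
Let $(M_1,\sigma_\lambda)$ be the cuspidal support of the standard module, with $\sigma$ unitary and $\lambda$ real. Each parabolic subgroup $Q$ with Levi factor $M_1$ gives a module $I_Q(\lambda)=I_Q^G(\sigma_\lambda)$. These modules have the same generic subquotient $\pi$, and $\pi$ embeds in $I_{Q_+}(\lambda)$ when $\lambda$ is dominant for $Q_+$. We must move this embedding to a suitable $Q\subset P$.

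The intertwining operator from $I_{Q_+}(\lambda)$ to $I_Q(\lambda)$ may kill $\pi$. We therefore replace $\lambda$ by an infinitesimal neighbourhood of $\lambda$, whose ring of functions is the coinvariant algebra $C$ of a Weyl group fixing $\lambda$. An averaging argument lifts $\pi$ to the deformed module. There, going from $Q_+$ to $Q$ and back is multiplication by an explicit product of roots $E_Q\in C$, up to a unit. So $\pi$ embeds in $I_Q(\lambda)$ as soon as $E_Q\ne0$.

The algebra $C$ is the cohomology ring of a flag variety, and $E_Q$ is the Euler class of a vector bundle on it. To see that $E_Q\neq 0$ it is enough to check that one linear map is onto. For the parabolic subgroup that comes from a standard module, this reduces to the surjectivity of the raising operator of $\mathfrak{sl}_2$ on non-negative weights.

\subsection{}
We obtain the following statement, which contains Theorems 1.1 and 1.2 of \cite{Di}.

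\begin{thm}[Generalized Injectivity Conjecture]\label{main}
Let $G$ be any connected reductive quasi-split group over $F$. Every generic irreducible subquotient of a standard module $I_P^G(\tau_\nu)$ is a subrepresentation of it.
\end{thm}

The theorem is Solleveld's; the contribution here is the proof. The results on $p$-adic groups that we take for granted are all stated in Section \ref{prelim}. Apart from textbook facts, they concern only representations induced from cuspidal ones in corank one. One of them, Theorem \ref{roots}, compares the reducibility points attached to different roots. It is due to Heiermann and Opdam, and it also enters \cite{Di} and \cite{So}. Some input of this kind is needed, since the analogue of (B) fails for affine Hecke algebras with arbitrary parameters \cite{OS}. We use neither (A) nor the holomorphy of tempered $L$-functions, and we recover (A) at the end.

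Several ideas come from earlier work. Lemma \ref{dominant} is essentially the cuspidal case of \cite{CS} (see also \cite[Proposition 2.5]{HO}), and we prove it with operators of non-generic kernel, as in \cite{Di}. For unramified principal series, the link between the generic subquotient, Chern classes on a flag variety and a prehomogeneous vector space is due to Reeder \cite{R1,R2}; Subsection \ref{euler} follows this idea. The graded Lie algebra and its open orbit are those of Kazhdan and Lusztig \cite{KL}, and Solleveld \cite{So} identified this orbit as the reason for (B). Deforming over a coinvariant algebra is familiar from category $\cO$ \cite{Soe}.

\subsection{}
Section \ref{prelim} lists the quoted results. Section \ref{setting} sets up the intertwining operators and treats dominant parameters. Section \ref{cond} proves the embedding criterion, Theorem \ref{criterion}. In Section \ref{proof} we apply it first to $\tau$ and then to the standard module. The Appendix checks Theorem \ref{roots} by hand for the groups of \cite[Theorem 1.1]{Di}.

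\begin{notations}
We identify algebraic groups over $F$ with their groups of $F$-points. Representations are smooth and complex, and parabolic induction is normalized. The symbol $\hookrightarrow$ denotes an equivariant embedding.
\end{notations}

\section{Preliminaries}\label{prelim}

\subsection{Basic objects}
Fix a Borel subgroup $P_0=M_0U_0$, the maximal split torus $A_0$ of $M_0$, and a non-degenerate character $\psi$ of $U_0$. All Levi subgroups contain $A_0$. For a Levi subgroup $M$ we use the notation $a_M$, $a_M^*$, $H_M$ of \cite{Wa}, and we write $\cP(M)$ for the set of parabolic subgroups with Levi factor $M$. For a representation $\rho$ of $M$ and $\zeta\in a_{M,\C}^*$ we put $\rho_\zeta=\rho\otimes q^{-\langle\zeta,H_M(\cdot)\rangle}$, where $q$ is the size of the residue field. A Weyl-invariant inner product $(\ ,\ )$ on $a_{M_0}^*$ is fixed; it restricts to every $a_M^*$.

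Let $M_1$ be a Levi subgroup. We write $\Sigma$ for the set of reduced roots of its split centre, and $\Sigma(Q)$ for those that are positive for $Q\in\cP(M_1)$. The elements of $\cP(M_1)$ correspond to the chambers cut out by $\Sigma$ in $a_{M_1}^*$. We call $\lambda\in a_{M_1}^*$ \emph{dominant for $Q$} if $(\lambda,\alpha)\ge0$ for all $\alpha\in\Sigma(Q)$. Given an irreducible unitary cuspidal representation $\sigma$ of $M_1$, we put
\[
\ft=a_{M_1,\C}^*,\qquad I_Q(\zeta)=I_Q^G(\sigma_\zeta)\quad(\zeta\in\ft).
\]
We need three standard facts.

\begin{itemize}
\item[(F1)] (\cite{Ro,Sk}, \cite[Corollary 1.7]{CSk}.) For $V$ of finite length let $m(V)=\dim\operatorname{Hom}_{U_0}(V,\psi)$, and call $V$ generic if $m(V)\neq0$. The function $m$ is additive in exact sequences and is at most $1$ on irreducible representations. Each Levi subgroup $M$ has a Whittaker datum for which $m(I_P^G\rho)=m(\rho)$ for all $P\in\cP(M)$ and all $\rho$ of finite length. Genericity on $M$ refers to this datum.
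\item[(F2)] (\cite[\S2]{BZ}.) Every irreducible representation is a subquotient of some $I_Q(\lambda)$, for suitable $M_1$, $\sigma$ and real $\lambda$. The composition factors of $I_Q(\lambda)$ do not depend on $Q\in\cP(M_1)$, and each of them embeds in $I_Q(\lambda)$ for at least one $Q\in\cP(M_1)$.
\item[(F3)] (Casselman's criterion, \cite[III.2.2]{Wa}.) If a tempered irreducible representation embeds in $I_Q(\lambda)$ with $\lambda$ real, then $\lambda$ is a non-negative combination of elements of $\Sigma(Q)$.
\end{itemize}

\subsection{The $\mu$ function}
From now on $\sigma$ is generic. For $\alpha\in\Sigma$, let $M_\alpha\supset M_1$ be the Levi subgroup obtained by adjoining $\alpha$. Let $\mu_\alpha(\zeta)=\mu^{M_\alpha}(\sigma_\zeta)$ be Harish-Chandra's function, and put
\[
\Sigma_\sigma=\{\alpha\in\Sigma:\mu_\alpha(0)=0\}.
\]
Suppose that $Q$ and $Q'$ are \emph{adjacent along $\alpha$}, that is, $\Sigma(Q)\setminus\Sigma(Q')=\{\alpha\}$. The standard intertwining operator $J_{Q'|Q}(\zeta):I_Q(\zeta)\to I_{Q'}(\zeta)$ is then induced from the corresponding operator for $M_\alpha$. It is meromorphic in $\zeta$ and non-zero wherever it is regular, and $J_{Q|Q'}J_{Q'|Q}$ is a non-zero constant times $\mu_\alpha^{-1}$ \cite[IV.1, IV.3, V.2]{Wa}.

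In what follows, \emph{holomorphic} means holomorphic on a neighbourhood of $a_{M_1}^*$ in $\ft$, and a \emph{unit} is a holomorphic function without zeros there.

\begin{thm}[Harish-Chandra, Silberger; see {\cite[1.2, 1.6, 1.8, 1.10]{He}}]\label{hc}
Let $Q,Q'$ be adjacent along $\alpha$.
\begin{itemize}
\item[(a)] If $\alpha\notin\Sigma_\sigma$, then $J_{Q'|Q}$ is holomorphic and $\mu_\alpha$ is a unit.
\item[(b)] If $\alpha\in\Sigma_\sigma$, there is a linear form $\beta_\alpha$ on $\ft$, a positive multiple of $(\,\cdot\,,\alpha)$, such that $\beta_\alpha J_{Q'|Q}$ is holomorphic and $\mu_\alpha$ is a unit times $\beta_\alpha^2/(1-\beta_\alpha^2)$.
\item[(c)] If $\alpha\in\Sigma_\sigma$, then $I_{Q\cap M_\alpha}^{M_\alpha}(\sigma)$ is irreducible. Moreover, an element $s_\alpha\in M_\alpha$ normalizes $M_1$, acts on $a_{M_1}^*$ as the reflection in $\alpha$, and satisfies $s_\alpha\sigma\cong\sigma$.
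\end{itemize}
\end{thm}

The next two results use the genericity of $\sigma$.

\begin{thm}[Shahidi, {\cite[Theorem 8.1]{Sh}}]\label{shahidi}
Let $\alpha\in\Sigma_\sigma\cap\Sigma(Q)$ and let $\lambda$ be real with $\beta_\alpha(\lambda)=-1$. Then $I_{Q\cap M_\alpha}^{M_\alpha}(\sigma_\lambda)$ has length two, and its unique irreducible subrepresentation (the Langlands subrepresentation) is not generic.
\end{thm}

\begin{thm}[Silberger, Heiermann--Opdam]\label{roots}
The set $\Phi=\{\beta_\alpha:\alpha\in\Sigma_\sigma\}$ is a reduced root system in its span, with reflections $s_\alpha$.
\end{thm}

In the literature this is worded as follows. The set $\Sigma_\sigma$ is a root system by \cite[Proposition 3.5]{Si}. Write $\beta_\alpha=\epsilon_\alpha\alpha^\vee$. On each irreducible component of $\Sigma_\sigma$, the label $\epsilon_\alpha$ is either constant or proportional to $(\alpha,\alpha)$. This is the hypothesis of \cite[Theorem 4.1]{HO}, and it is verified in the proof of \cite[Theorem 5.1]{HO}. Hence each component of $\Phi$ is a dilate of a component of $\Sigma_\sigma^\vee$ or of $\Sigma_\sigma$.

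\section{The setting and the intertwining operators}\label{setting}

\subsection{The setting}
Fix $(M_1,\sigma)$ as above and a real parameter $\lambda\in a_{M_1}^*$. By (F1) and (F2), the modules $I_Q(\lambda)$ have one generic composition factor $\pi$. It has multiplicity one and does not depend on $Q$.

By Theorem \ref{roots} there is a complex reductive Lie algebra $\g$ with Cartan subalgebra $\ft$, root system $\Phi$ and reflections $s_\alpha$. It is not the Lie algebra of $G$. The coroot of $\beta_\alpha$ is a multiple of $\alpha\in\ft$. Each $Q\in\cP(M_1)$ determines a positive system
\[
\Phi(Q)=\{\beta_\alpha:\alpha\in\Sigma_\sigma\cap\Sigma(Q)\},
\]
and we write $\n_Q$ for the sum of the corresponding root spaces. The element $\lambda\in\ft$ grades $\g$ by real numbers:
\[
\g_j=\{z\in\g:[\lambda,z]=jz\},\qquad \Phi_j=\{\beta\in\Phi:\beta(\lambda)=j\}.
\]
Finally, $W_\lambda$ denotes the Weyl group of $\Phi_0$, the root system of the reductive algebra $\g_0$.

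\subsection{Intertwining operators}
For $Q,Q'$ adjacent along $\alpha$, put $r_{Q'|Q}=\beta_\alpha J_{Q'|Q}$ if $\alpha\in\Sigma_\sigma$, and $r_{Q'|Q}=J_{Q'|Q}$ otherwise. For an arbitrary pair $Q,Q'$, choose a shortest chain of adjacent parabolic subgroups from $Q$ to $Q'$. Define $r_{Q'|Q}$ by composing along this chain, and $r_{Q|Q'}$ by composing along the reversed chain. The chain crosses each root of $\Sigma(Q)\setminus\Sigma(Q')$ once, and no other root. By Theorem \ref{hc} these operators are holomorphic, and
\begin{equation}\label{product}
r_{Q|Q'}(\zeta)\,r_{Q'|Q}(\zeta)=(\text{unit})\cdot\prod_{\beta\in\Phi(Q)\setminus\Phi(Q')}\bigl(1-\beta(\zeta)^2\bigr).
\end{equation}

\begin{lemma}\label{dominant}
If $\lambda$ is dominant for $Q_+$, then $\pi\hookrightarrow I_{Q_+}(\lambda)$.
\end{lemma}

\begin{proof}
By (F2), $\pi$ embeds in some $I_Q(\lambda)$. Follow a shortest chain from $Q$ to $Q_+$. Each step crosses a root $\alpha$ with $-\alpha\in\Sigma(Q_+)$, so $(\lambda,\alpha)\le0$. By \eqref{product}, the operator $r(\lambda)$ of this step is bijective unless $\alpha\in\Sigma_\sigma$ and $\beta_\alpha(\lambda)=-1$. In that case it is induced from a non-zero operator for $M_\alpha$, whose kernel is not generic by Theorem \ref{shahidi}. By (F1) the kernel of $r(\lambda)$ is not generic either. So every step is injective on $\pi$.
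\end{proof}

\section{A condition on $Q$ under which the generic subquotient is a subrepresentation}\label{cond}

This section proves the following criterion.

\begin{thm}\label{criterion}
Let $Q\in\cP(M_1)$. Suppose that some $x\in\g_1\cap\n_Q$ satisfies
\begin{equation}\label{onto}
[\g_0,x]+(\g_1\cap\n_Q)=\g_1 .
\end{equation}
Then $\pi\hookrightarrow I_Q(\lambda)$.
\end{thm}

\subsection{Deformation over the coinvariant algebra}
Let $\cO$ be the ring of germs at $0$ of holomorphic functions of $\xi\in\ft$. Let $C$ be the quotient of $\cO$ by the ideal generated by the homogeneous $W_\lambda$-invariant polynomials of positive degree. This is the coinvariant algebra of $W_\lambda$. It is a finite-dimensional graded local algebra $C=\bigoplus_{i\geq 0} C_i$, generated by $C_1$, and its only $W_\lambda$-invariants are the constants. Let $C_+$ be its maximal ideal. Viewing roots as linear functions of $\xi$, we define
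\[
E_Q=\prod_{\beta\in\Phi_1\setminus\Phi(Q)}\beta\ \in\ C .
\]

Restriction to a good maximal compact subgroup realizes all the $I_Q(\zeta)$ on one space $\cI_Q$. Regard the elements of $\cI_Q\otimes\cO$ as germs of functions $f(\xi)$, and let $G$ act by
\[
(gf)(\xi)=I_Q(\lambda+\xi)(g)\,f(\xi).
\]
This action is $\cO$-linear, so it passes to the free $C$-module $X_Q=\cI_Q\otimes C$. The operators $r_{Q'|Q}(\lambda+\xi)$ induce $C$-linear $G$-maps $X_Q\to X_{Q'}$. The submodules $C_+^iX_Q$ form a finite filtration with
\begin{equation}\label{graded}
C_+^iX_Q/C_+^{i+1}X_Q=I_Q(\lambda)\otimes C_i ,
\end{equation}
where $G$ acts on the first factor only.

\begin{lemma}\label{split}
If $\lambda$ is dominant for $Q$, the projection $X_Q\to I_Q(\lambda)$ has a $G$-equivariant section.
\end{lemma}

\begin{proof}
Say that a $G$-endomorphism $T$ of $X_Q$ \emph{lifts} $w\in W_\lambda$ if it induces the identity on $I_Q(\lambda)$ and satisfies $T(cf)=w(c)T(f)$ for all $c\in C$ and $f\in X_Q$. We first show that every $w$ has a lift. Lifts can be composed, so we may take $w=s_\alpha$ with $\alpha\in\Sigma_\sigma$ and $(\lambda,\alpha)=0$.

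If $\lambda$ is dominant for two parabolic subgroups, every root separating them is orthogonal to $\lambda$. By \eqref{product}, their modules $X$ are then isomorphic over $C$ and $G$. We may thus change $Q$, as long as $\lambda$ stays dominant. Since $\lambda$ lies on the hyperplane $\alpha^\perp$, it lies in the closure of a chamber that has $\alpha^\perp$ as a wall. So we may assume that $Q$ is adjacent along $\alpha$ to $Q'=s_\alpha Qs_\alpha^{-1}$.

Left translation by $s_\alpha$ and a fixed isomorphism $s_\alpha\sigma\cong\sigma$ identify $I_{Q'}(\zeta)$ with $I_Q(s_\alpha\zeta)$. Composing with $r_{Q'|Q}$ gives a holomorphic family of intertwining operators
\[
A(\xi):I_Q(\lambda+\xi)\longrightarrow I_Q(\lambda+s_\alpha\xi),
\]
induced from $M_\alpha$. The operator $A(0)$ is bijective by \eqref{product}. It is induced from an endomorphism of $I_{Q\cap M_\alpha}^{M_\alpha}(\sigma_\lambda)$. As $(\lambda,\alpha)=0$, this representation is a twist of $I_{Q\cap M_\alpha}^{M_\alpha}(\sigma)$ by a character, so it is irreducible by Theorem \ref{hc}(c). Hence $A(0)$ is a non-zero scalar, and we rescale $A$ to make it $1$. The formula $(Tf)(\xi)=A(s_\alpha\xi)f(s_\alpha\xi)$ now defines a lift of $s_\alpha$.

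Choose any lift $T_w$ of each $w$; no relations between them are needed. Put $T=|W_\lambda|^{-1}\sum_wT_w$. On the quotient \eqref{graded}, $T_w$ acts as $1\otimes w$. So $T$ acts as $1$ on that quotient for $i=0$, and as $0$ for $i>0$, because $C_i$ has no invariants. Therefore, for large $N$, the map $T^N$ kills $C_+X_Q$ and induces the identity on $X_Q/C_+X_Q$. It factors through the required section.
\end{proof}

\begin{prop}\label{algebraic}
If $E_Q\ne0$ in $C$, then $\pi\hookrightarrow I_Q(\lambda)$.
\end{prop}

\begin{proof}
Choose $Q_+$ for which $\lambda$ is dominant. By Lemmas \ref{dominant} and \ref{split}, there is an embedding $\iota:\pi\to X_{Q_+}$ that remains injective modulo $C_+$. For $v\ne0$ in $\pi$, one coordinate of $\iota(v)$ in a basis of $\cI_{Q_+}$ is therefore invertible in $C$. It follows that $E_Q\,\iota(v)\ne0$.

For $\beta\in\Phi(Q_+)$ we have $\beta(\lambda)\ge0$. So the germ $1-\beta(\lambda+\xi)^2$ is invertible unless $\beta\in\Phi_1$, in which case it equals $-\beta(\xi)(2+\beta(\xi))$. Also $\Phi_1\subset\Phi(Q_+)$. By \eqref{product}, the composite
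\[
X_{Q_+}\xrightarrow{\ r_{Q|Q_+}\ }X_Q\xrightarrow{\ r_{Q_+|Q}\ }X_{Q_+}
\]
is thus multiplication by $E_Q$ times an invertible element of $C$. It does not kill $\iota(v)$, so $r_{Q|Q_+}\circ\iota$ embeds $\pi$ in $X_Q$. By \eqref{graded}, $X_Q$ has a finite filtration whose successive quotients are copies of $I_Q(\lambda)$. Being irreducible, $\pi$ embeds in one of them.
\end{proof}

\begin{example}
Take $G=GL_3(F)$, $\sigma$ the trivial character of the diagonal torus, and $\lambda=(1,0,0)$. Then $C=\C[t]/(t^2)$, with $\xi=(0,t,-t)$. According as $Q$ puts the exponent $1$ first, second or third, $E_Q$ is $1$, $\pm t$ or $0$. In the second case the undeformed operator $r_{Q|Q_+}(\lambda)$ kills $\pi$. The proposition nevertheless gives $\pi\hookrightarrow 1\times|\cdot|\times1$.
\end{example}

\subsection{The element $E_Q$ as an Euler class}\label{euler}

\begin{prop}\label{geometric}
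If some $x\in\g_1\cap\n_Q$ satisfies \eqref{onto}, then $E_Q\ne0$ in $C$.
\end{prop}

\begin{proof}
Let $\cG$ be a connected complex reductive group with Lie algebra $\g$, and let $\cG_0$ be the connected subgroup with Lie algebra $\g_0$. Let $\cB_0$ be the Borel subgroup of $\cG_0$ with Lie algebra $\ft+(\g_0\cap\n_Q)$, and put $Y=\cG_0/\cB_0$. By Borel's theorem \cite{Bo}, there is a ring isomorphism $C\cong H^*(Y,\C)$ that sends each weight $\chi$ to $c_1(\cG_0\times_{\cB_0}\C_\chi)$.

Put $V=\g_1$ and $V_Q=\g_1\cap\n_Q$. The subspace $V_Q$ is stable under $\cB_0$, and the weights of $V/V_Q$ are the elements of $\Phi_1\setminus\Phi(Q)$. Let $d$ be their number. By the Whitney formula, $E_Q$ is the top Chern class of the rank $d$ bundle $\mathcal E=\cG_0\times_{\cB_0}(V/V_Q)$.

Each $v\in V$ defines a section $g\cB_0\mapsto[g,g^{-1}v]$ of $\mathcal E$. Its zero set is the fibre over $v$ of the projection
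\[
Z=\{(g\cB_0,v)\in Y\times V: v\in gV_Q\}\longrightarrow V .
\]
The variety $Z$ is irreducible of dimension $\dim Y+\dim V-d$. Condition \eqref{onto} says that the action map $\cG_0\times V_Q\to V$ has surjective differential at $(1,x)$, so the projection is dominant. Hence, for general $v$, the zero set is non-empty and of pure codimension $d$ in $Y$. The class $c_d(\mathcal E)$ is then a sum of the classes of its components with positive coefficients \cite[Proposition 14.1]{Fu}. Such a sum has positive degree on the projective variety $Y$, so it is not zero.
\end{proof}

Propositions \ref{geometric} and \ref{algebraic} together prove Theorem \ref{criterion}.

\section{Proof of the Generalized Injectivity Conjecture}\label{proof}

By an $\mathfrak{sl}_2$-triple we mean $(x,h,y)$ with $[h,x]=2x$, $[h,y]=-2y$ and $[x,y]=h$. The zero triple is allowed.

\subsection{The case of a tempered subquotient}
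The description of $\lambda$ in the next proposition is known from the theory of residual points (see \cite[\S4]{Di}). Theorem \ref{criterion} gives it directly.

\begin{prop}\label{tempered}
Suppose that $\pi$ is tempered. Then there are $Q\in\cP(M_1)$ and an $\mathfrak{sl}_2$-triple $(x,h,y)$ in $\g$ such that
\[
h=2\lambda,\qquad x\in\n_Q,\qquad \pi\hookrightarrow I_Q(\lambda).
\]
\end{prop}

\begin{proof}
The elements of $\g_1$ are nilpotent, and $\g$ has finitely many nilpotent orbits. So one orbit meets $\g_1$ in a dense open subset. For $x$ in this subset, $\g_1$ lies in the tangent space $[\g,x]$ to the orbit. Taking components of degree $1$, we get
\begin{equation}\label{open}
[\g_0,x]=\g_1 .
\end{equation}
By the graded form of the Jacobson--Morozov theorem (see \cite[\S2]{KL}), $x$ belongs to a triple $(x,h,y)$ with $h\in\g_0$ and $y\in\g_{-1}$. The element $h$ is semisimple. Conjugation by $\cG_0$ preserves \eqref{open}, so we may assume $h\in\ft$. Then $h$ is real, since it lies in $[\g,\g]$ and the roots take integer values on it.

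Put $\eta=\lambda-h/2\in a_{M_1}^*$. This element commutes with $x$ and $y$, so $x$ and $y$ involve only roots $\beta$ with $\beta(\eta)=0$. Hence $h=[x,y]$ is a combination of the coroots of such roots. These coroots are orthogonal to $\eta$, so
\begin{equation}\label{orth}
(h,\eta)=0,\qquad(\lambda,\eta)=(\eta,\eta).
\end{equation}

Choose $Q$ such that $-\eta+\varepsilon h$ is dominant for $Q$ for all small $\varepsilon>0$. Then $-\eta$ is dominant for $Q$ as well. The roots occurring in $x$ take the value $2\varepsilon$ on $-\eta+\varepsilon h$, so $x\in\n_Q$. By \eqref{open} and Theorem \ref{criterion}, $\pi\hookrightarrow I_Q(\lambda)$. Now (F3) gives $(\lambda,-\eta)\ge0$, and \eqref{orth} forces $\eta=0$.
\end{proof}

\subsection{Standard modules}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I_P^G(\tau_\nu)$, with $P=MU$, have a generic subquotient. Then $\tau$ is generic by (F1). Write the cuspidal support of $\tau$ as $(M_1,\sigma_\kappa)$, with $M_1\subset M$, $\sigma$ unitary and $\kappa$ real. By (F1), $\sigma$ is generic. Put $\lambda=\kappa+\nu$ and use the notation of Section \ref{setting}.

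Since $\nu\in a_M^{*+}$, the roots of $\Sigma$ orthogonal to $\nu$ are exactly those of $M$. Moreover $\mu_\alpha$ and $\beta_\alpha$ depend only on $M_\alpha$ and $\sigma$. So the Lie algebra attached to $(M,\sigma)$ is the centralizer of $\nu$ in $\g$. Apply Proposition \ref{tempered} to $M$ and $\tau$. It gives a parabolic subgroup $Q'$ of $M$ with Levi factor $M_1$, and a triple $(x,h,y)$ commuting with $\nu$, such that
\[
\lambda=h/2+\nu,\qquad x\in\n_{Q'},\qquad\tau\hookrightarrow I_{Q'}^M(\sigma_\kappa).
\]
Put $Q=Q'U$. Induction in stages gives
\begin{equation}\label{stages}
I_P^G(\tau_\nu)\subset I_Q(\lambda),
\end{equation}
so the generic subquotient of the standard module is $\pi$.

We check \eqref{onto}. Let $\g^c$ be the eigenspace of $\ad\nu$ for the eigenvalue $c$. Then $\n_Q=\n_{Q'}\oplus\bigoplus_{c>0}\g^c$, and $x\in\g_1\cap\n_Q$. Each $\g^c$ is a finite-dimensional module for the triple, and $\g_j\cap\g^c$ is its $h$-weight space of weight $2(j-c)$. The space $\g_1$ is the sum of the $\g_1\cap\g^c$, and there are two cases.
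\begin{itemize}
\item If $c>0$, then $\g_1\cap\g^c\subset\n_Q$.
\item If $c\le0$, then $\ad x$ maps $\g_0\cap\g^c$ onto $\g_1\cap\g^c$. Indeed, in a finite-dimensional $\mathfrak{sl}_2$-module the raising operator maps the space of weight $-2c\ge0$ onto the space of weight $2-2c$.
\end{itemize}
So \eqref{onto} holds, and $\pi\hookrightarrow I_Q(\lambda)$ by Theorem \ref{criterion}.

Finally, $\pi$ occurs once in $I_Q(\lambda)$, and it occurs in the submodule \eqref{stages}. It is therefore not a subquotient of $I_Q(\lambda)/I_P^G(\tau_\nu)$. Hence the image of $\pi$ in $I_Q(\lambda)$ lies in $I_P^G(\tau_\nu)$.
\end{proof}

\begin{cor}[Standard Module Conjecture]
If the Langlands quotient of $I_P^G(\tau_\nu)$ is generic, then $I_P^G(\tau_\nu)$ is irreducible.
\end{cor}

\begin{proof}
The Langlands quotient is $\pi$, which is a subrepresentation by Theorem \ref{main}. If $I_P^G(\tau_\nu)/\pi$ were non-zero, it would have an irreducible quotient, necessarily $\pi$ again. This contradicts multiplicity one.
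\end{proof}

\appendix
\section*{Appendix. The set $\Phi$ for root systems of classical type}

We prove Theorem \ref{roots} without \cite{HO} when the relative root system of $G$ has only classical components. The input is Shahidi's location of the reducibility point \cite[Corollary 7.6, Theorem 8.1]{Sh}. In his notation, the positive pole of $\mu_\alpha$ is at $\tilde\alpha/i$, where $r_i$ is one of the constituents of the adjoint representation on the dual nilradical for $M_1\subset M_\alpha$. The absolute coroots that occur in $r_i$ take the value $i$ on $\tilde\alpha$. In other words, \emph{$\beta_\alpha$ is the projection to $a_{M_1}$ of an absolute coroot of $G$.}

The simple factors of $G$ contribute orthogonal subsets of $\Phi$, so we consider one of them. Up to isogeny and restriction of scalars, it is split of classical type, or of type ${}^2A_n$ or ${}^2D_n$. In the usual coordinates, the projections of its absolute coroots to $a_{M_0}$ lie in $\{\pm e_j\pm e_k,\pm e_j,\pm2e_j\}$, and the Weyl group acts by signed permutations of the $e_j$.

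Project orthogonally along the coroots of $M_1$. Each $e_j$ goes to $0$ or to some $\pm f_k$, where $f_1,\dots,f_n$ are the signed averages of the $e_j$ over the linear blocks of $M_1$. The $f_k$ are linearly independent. Thus $\Phi$ lies in the root system $BC_n$ built on them.

The element $s_\alpha$ commutes with the projection, so it is a signed permutation of the $f_k$. It is also a reflection that negates $\beta_\alpha$. Hence it is the reflection of $BC_n$ attached to $\beta_\alpha$. It preserves $\Phi$, because $s_\alpha\sigma\cong\sigma$ and the $\mu$ functions are invariant under conjugation. A subset of a root system that is stable under its own reflections is a root system in its span. Finally, $\Phi$ is reduced because it has at most one element on each ray. \qed

\end{document}
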